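\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\pv}{\operatorname{p.v.}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Even and odd reflections in a non-classical boundary value problem:\\ a short proof of Hill's invertibility theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppressing the jumps of a L\'evy process that would take it out of the half-line leads to an operator $\A$, which is the sum of a truncated pseudodifferential operator and a singular potential. For the symbol $(1+\xi^2)^\alpha$, A.\,C.~Hill determined the Bessel potential spaces on which $\A$ is invertible, by means of the index theory for an algebra of multiplication, Mellin and Wiener-Hopf operators.

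We give a short proof of his theorem, in full and over a slightly larger range of parameters. Up to a compact term, $\A$ is shown to be the product of an exponential $e^T$ and the operator obtained by even reflection (below a critical smoothness) or by odd reflection (above it). The index can then be read off, and the kernel is dealt with by the maximum principle. A single partial fraction expansion provides all that is needed about the associated transcendental equation.
\end{abstract}

\section{Introduction}

\subsection{Preamble}
Let $1<p<\infty$ and $1/p+1/p'=1$. We write $H^t_p(\R)$ for the Bessel potential space, with norm $\|\cdot\|_{t,p}$. Restriction to $\R_+=(0,\infty)$ is denoted by $r_+$, extension by zero by $e_+$, and reflection by $(Ju)(x):=u(-x)$. On the half-line we use
\[
H^t_p:=r_+H^t_p(\R),\qquad \tH^t_p:=\{u\in H^t_p(\R):\operatorname{supp}u\subset[0,\infty)\},
\]
and, for $t>1+1/p$, the subspace $H^t_{p,0}:=\{u\in H^t_p:u'(0)=0\}$. The following textbook facts will be taken for granted; see \cite[Chapter 2]{Tr78} and \cite[Chapters 2 and 3]{Tr83}.

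\begin{itemize}
\item[(F1)] Each of $H^t_p(\R)$, $H^t_p$ and $\tH^t_p$, $t\in\R$, is a complex interpolation scale, with the usual Sobolev norm for $t=0,1,2,\dots$. The space $C_0^\infty(\R_+)$ is dense in $\tH^t_p$, and the dual of $\tH^t_{p'}$ is $H^{-t}_p$.
\item[(F2)] If $t-1/p>-1$ is not an integer, then $r_+$ is an isomorphism, with inverse $e_+$, from $\tH^t_p$ onto the subspace of $H^t_p$ on which $u^{(j)}(0)=0$ for all integers $0\le j<t-1/p$. We identify these two spaces.
\item[(F3)] If $t>1/p$, then $H^t_p(\R)$ embeds in the bounded continuous functions. Multiplication by a Schwartz function is compact from $H^t_p(\R)$ to $H^{t-\epsilon}_p(\R)$ for $\epsilon>0$. An integral operator with kernel in $S(\R^2)$ is compact between any two of the spaces $H^t_p(\R)$.
\item[(F4)] Hardy's inequality $\|x^{-t}u\|_p\le C\|u\|_{t,p}$ holds for $u\in\tH^t_p$ and $t\ge0$. (It is classical for integer $t$, and follows for other $t$ by interpolation.)
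\end{itemize}

A \emph{cut-off} is an even function in $C_0^\infty(\R)$ that equals $1$ near the origin. We fix a cut-off $\eta$ that equals $1$ on $[-1,1]$. For bounded operators $S$ and $T$, the notation $S\simeq T$ means that $S-T$ is compact.

\subsection{The problem}

\subsubsection*{Problem statement}
Suppose $0<\alpha<1$, and let $A$ be the Fourier multiplier with symbol $(1+\xi^2)^\alpha$. For $u\in H^s_p$, $s>1/p$, we consider the distribution on $\R_+$ given by
\begin{equation}\label{defA}
\A u:=r_+Ae_+u+Vu,\qquad V:=r_+A\chi_{\R_-},
\end{equation}
where $\chi_{\R_-}$ is the characteristic function of $(-\infty,0)$. The question is whether $\A u=f$ is uniquely solvable for each $f\in H^{s-2\alpha}_p$. The answer depends on the position of $\tau:=s-1/p$ relative to a root of
\begin{equation}\label{TE}
\Gamma(2\alpha-z)\,\Gamma(1+z)\sin\pi(\alpha-z)=\Gamma(2\alpha)\sin\pi\alpha .
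\end{equation}

\subsubsection*{Earlier work}
The problem was posed and solved by Hill \cite{Hill}, and we know of no other proof of his theorem. He transfers $\A$ to $L_p(\R_+)$, using confluent hypergeometric functions, fractional derivatives and commutator estimates, and then applies the Fredholm criterion and index formula of Duduchava \cite{Du}; see also \cite{RSS}. Complex roots of \eqref{TE} are excluded by a case-by-case study of moduli and arguments of beta functions, and the winding numbers are found from model contours. Injectivity is proved for $p=2$ by an energy identity, and then carried over to other $p$. The two ranges $\tau<1$ and $\tau>1$ are treated separately.

The homogeneous analogue of $\A$ is the regional fractional Laplacian. Fall and Ros-Oton \cite{FR} established its Schauder theory, by an extension method, and the same root of \eqref{TE} gives their critical exponent. Dipierro, Ros-Oton, Valdinoci and Weidner \cite{DRVW} used the Mellin transform to prove Liouville theorems for homogeneous operators on the half-line. The results of these two papers concern H\"older regularity, and are not used here.

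Several of our ingredients are borrowed. The integral representation of $\A$, its boundedness by way of Hardy's inequality, and the use of Mellin operators at the boundary all go back to \cite{Hill}; we prove afresh what we need. Reflection is the standard way to handle the spectral Neumann and Dirichlet fractional Laplacians on a half-space; see \cite{CS}. The fact that truncated convolutions with integrable kernels multiply like their symbols, modulo compact operators, is classical; see \cite{GF}. The partial fraction argument in Section \ref{secTE} is the one used for meromorphic L\'evy processes in \cite[Theorem 1]{KKP}, and the variable $\zeta$ used there appears as an eigenvalue parameter in \cite{FR}. What we add is the comparison of $\A$ with the two reflections, in the form of Theorem \ref{thmFactor}, together with the resulting proof.

\subsubsection*{Outline}
The operators
\[
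A_\pm:=r_+A(I\pm J):\tH^s_p\to H^{s-2\alpha}_p
\]
are just $A$ acting on even and odd functions, and so their indices are easily found. Near the origin, $\A$ and $A_\pm$ behave like Mellin multipliers, with symbols $\phi_0$ and $\phi_\pm$. Off the real axis, all three symbols take their values in the same half-plane. Therefore $\phi_0/\phi_\pm$ has a logarithm in any vertical strip on whose real segment it is positive, and this leads to $\A\simeq A_\pm e^T$. On the real axis, $\phi_0$ has the sign of $\phi_+$ to the left of the critical root, and the sign of $\phi_-$ to its right. This accounts for the jump in the index.

Sections \ref{secInt} and \ref{secKer} contain the integral representation and the maximum principle. The operator $T$ is constructed in Section \ref{secAlg}, the factorisation is proved in Section \ref{secFred}, and the indices are counted in Section \ref{secInd}. The symbols are studied in Section \ref{secTE}, which uses nothing from Sections \ref{secKer}--\ref{secInd} except one definition.

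\subsection{Key results}
From now on we assume that
\begin{equation}\label{range}
0<\alpha<1,\qquad 1<p<\infty,\qquad \gamma:=\max\{0,2\alpha-1\}<\tau=s-1/p<2,\qquad \tau\ne1.
\end{equation}
We set $X^s:=H^s_p$ if $\tau<1$, and $X^s:=H^s_{p,0}$ if $\tau>1$.

\begin{theorem}\label{thmMain}
Equation \eqref{TE} has exactly one root $\tau_c=1+\alpha_c$ in $(1,2)$, and $0<\alpha_c<\alpha$. Under the assumptions \eqref{range}, the operator $\A:X^s\to H^{s-2\alpha}_p$ is bounded. Moreover,
\begin{itemize}
\item[(a)] if $s<1+1/p+\alpha_c$, then $\A$ is invertible;
\item[(b)] if $s>1+1/p+\alpha_c$, then $\A$ is injective, and is Fredholm of index $-1$.
\end{itemize}
\end{theorem}

\begin{remark}
The cases $0<\alpha<\frac12$, $0<\tau<1$ and $0<\alpha<1$, $1<\tau<2$ are the two concluding theorems of \cite[Section 1.3]{Hill}. Invertibility for $\frac12\le\alpha<1$ and $2\alpha-1<\tau<1$ is not treated there.
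\end{remark}

\section{Singular integral representation}\label{secInt}
Let $\mu(dt):=\frac{\alpha}{\Gamma(1-\alpha)}t^{-1-\alpha}dt$, so that $\lambda^\alpha=\int_0^\infty(1-e^{-\lambda t})\,\mu(dt)$ for $\lambda\ge0$. With $h_t(x):=(4\pi t)^{-1/2}e^{-x^2/4t}$, define
\[
m(x):=\int_0^\infty h_t(x)e^{-t}\mu(dt),\qquad m_0(x):=\int_0^\infty h_t(x)\,\mu(dt)=\frac{c}{|x|^{1+2\alpha}},\qquad c=\frac{\Gamma(1+2\alpha)\sin\pi\alpha}{\pi}.
\]
The function $m$ is even, positive and smooth away from the origin, and it decays exponentially with all its derivatives. Let $P$ be the Fourier multiplier with symbol $|\xi|^{2\alpha}$. Since $1-e^{-t\xi^2}=\int_\R(1-\cos\xi y)h_t(y)\,dy$, we have
\[
(1+\xi^2)^\alpha=1+\int_\R(1-\cos\xi y)\,m(y)\,dy,\qquad |\xi|^{2\alpha}=\int_\R(1-\cos\xi y)\,m_0(y)\,dy .
\]
Hence, for $U\in C_0^\infty(\R)$,
\begin{equation}\label{AP}
\begin{aligned}
AU(x)&=U(x)+\pv\int_\R(U(x)-U(y))\,m(x-y)\,dy,\\
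PU(x)&=\pv\int_\R(U(x)-U(y))\,m_0(x-y)\,dy .
\end{aligned}
\end{equation}
These formulae remain true for bounded $U$ that are smooth near $x$, because a function vanishing near $x$ meets only the off-diagonal kernels $-m$ and $-m_0$. In particular $V(x)=-\int_x^\infty m$ and, if $u$ is smooth and bounded on $\R_+$,
\begin{equation}\label{singint}
\A u(x)=u(x)+\pv\int_0^\infty(u(x)-u(y))\,m(x-y)\,dy,\qquad x>0.
\end{equation}

The homogeneous counterparts of $V$, $\A$ and $A_\pm$ are $V_0(x):=-\int_x^\infty m_0=-\frac{c}{2\alpha}x^{-2\alpha}$, $L_0:=r_+P+V_0$ and $L_\pm:=r_+P(I\pm J)$. For $v$ smooth and bounded on $\R_+$, and extended by zero,
\begin{equation}\label{defL}
\begin{aligned}
L_0v(x)&=\pv\int_0^\infty(v(x)-v(y))\,m_0(x-y)\,dy,\\
L_\pm v(x)&=\pv\int_0^\infty\big\{(v(x)-v(y))\,m_0(x-y)+(v(x)\mp v(y))\,m_0(x+y)\big\}\,dy .
\end{aligned}
\end{equation}
We use \eqref{defL} to define these operators also when $|v(y)|\le Cy^\sigma$ with $0\le\sigma<2\alpha$. For $L_-$ we may allow $\sigma<1+2\alpha$, since $m_0(x-y)-m_0(x+y)=O(y^{-2-2\alpha})$ as $y\to\infty$.

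\begin{lemma}\label{lemDiff}
The operator $A-P$ is bounded on $H^s_p(\R)$, and $x^j(V-V_0)^{(j)}$ is bounded on $\R_+$ for every $j\ge0$.
\end{lemma}

\begin{proof}
The measure $(1-e^{-t})\mu(dt)$ has total mass $1$. Thus $m_0-m$ is a probability density and, by \eqref{AP}, $A-P$ is convolution with it. (Compare \cite[Chapter V, Section 3.2]{St}.) Further, with $E(y):=\int_y^\infty h_1$,
\[
(V-V_0)(x)=\int_0^\infty E(x/\sqrt t)\,(1-e^{-t})\,\mu(dt),
\]
and $y^jE^{(j)}(y)$ is bounded on $\R_+$.
\end{proof}

\section{Trivial kernel}\label{secKer}
\subsection{Main result}
\begin{theorem}\label{thmKer}
The operator $\A:X^s\to H^{s-2\alpha}_p$ is bounded. If $\tau>2\alpha$, it is injective.
\end{theorem}

\subsection{Proof of main result}
By (F2), writing $u=(u-u(0)\eta)+u(0)\eta$ gives
\begin{equation}\label{split}
X^s=\tH^s_p\oplus\mathbb{C}\,r_+\eta .
\end{equation}
By Lemmas \ref{lemDiff} and \ref{lemMult}, the multiplication operators
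\begin{equation}\label{mult}
V_0:\tH^s_p\to H^{s-2\alpha}_p\qquad\text{and}\qquad V-V_0:\tH^s_p\to H^s_p
\end{equation}
are bounded. Hence $\A=r_+A+V$ is bounded on $\tH^s_p$. Next, by \eqref{AP} and \eqref{singint},
\[
\A r_+\eta(x)=A\eta(x)-\int_0^\infty(\eta(x)-\eta(y))\,m(x+y)\,dy .
\]
The integrand vanishes for $x+y<1$, and so $\A r_+\eta$ is the restriction of a Schwartz function. This proves boundedness on $X^s$.

Now let $u\in C_0^\infty(\R_+)\oplus\mathbb{C}\,r_+\eta$. As $u$ is constant near the origin, $|u|$ attains its maximum at some $x_0>0$. After multiplying by a constant of modulus one, we may assume that $u(x_0)=\|u\|_\infty$. Then \eqref{singint} gives $\Re\A u(x_0)\ge\|u\|_\infty$. If $\tau>2\alpha$, that is, $s-2\alpha>1/p$, it follows from (F3) that
\[
\|u\|_\infty\le\|\A u\|_\infty\le C\|\A u\|_{H^{s-2\alpha}_p}.
\]
Such $u$ are dense in $X^s$, and so this estimate holds for all $u\in X^s$. \qed

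\subsection{Supporting lemma}
\begin{lemma}\label{lemMult}
Suppose $\nu\ge0$ and $|W^{(j)}(x)|\le C_jx^{-\nu-j}$ on $\R_+$ for all $j\ge0$. Then multiplication by $W$ is bounded from $\tH^t_p$ to $H^{t-\nu}_p$ for all $t\ge0$.
\end{lemma}

\begin{proof}
By (F4), $\|W^{(j)}u^{(l)}\|_p\le C\|u\|_{\nu+j+l,p}$. Leibniz' rule therefore gives the result for $t=\nu+n$, $n=0,1,2,\dots$. The case $t=0$ is dual to the boundedness of $W:\tH^\nu_{p'}\to L_{p'}(\R_+)$. The remaining cases follow by interpolation.
\end{proof}

\section{Operator algebra}\label{secAlg}
\subsection{Main result}
Let $\Sigma$ be an open vertical strip of finite width. We call a function $g$ \emph{admissible} on $\Sigma$ if it is holomorphic there and, for some $\epsilon>0$,
\[
|g(z)|+|zg'(z)|=O(|z|^{-\epsilon})\qquad\text{as }|z|\to\infty\text{ in }\Sigma .
\]
If $g$ is admissible, so is $e^g-1$.

For $u\in C_0^\infty(\R_+)$, the Mellin transform $\widehat u(z):=\int_0^\infty u(x)x^{-z-1}dx$ is entire and decreases rapidly in vertical strips. We define
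\begin{equation}\label{defM}
M_gu(x):=\frac1{2\pi i}\int_{\Re z=\sigma}g(z)\,\widehat u(z)\,x^z\,dz,\qquad x>0,
\end{equation}
and extend by zero to $x\le0$. The result is smooth on $\R_+$ and, by Cauchy's theorem, independent of $\sigma\in\Sigma\cap\R$. With $g$ replaced by $1$, formula \eqref{defM} returns $u$.

\begin{theorem}\label{thmAlg}
Suppose $g$ is admissible on a strip $\Sigma$ containing $\tau$.
\begin{itemize}
\item[(a)] If $\sigma\in\Sigma$ and $0\le\sigma\le\tau$, then $|M_gu(x)|\le Cx^\sigma\|u\|_{s,p}$ for all $x>0$.
\item[(b)] For every cut-off $\eta'$, the operator $\eta'M_g$ extends to a bounded operator on $\tH^s_p$, and $\eta'M_g\simeq\eta M_g$.
\item[(c)] With $T_g:=\eta M_g$, we have $I+T_{e^g-1}\simeq\exp T_g$.
\end{itemize}
\end{theorem}

\subsection{Proof of main result}
Let $\mathcal{L}$ be the convolution algebra $L_1(\R_+,d\lambda/\lambda)$. By Lemma \ref{lemWiener}, for each real $\sigma\in\Sigma$ there is $k_\sigma\in\mathcal{L}$ with $g(\sigma+i\xi)=\int_0^\infty k_\sigma(\lambda)\lambda^{i\xi}\,d\lambda/\lambda$. By Fubini's theorem,
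\[
M_gu(x)=\int_0^\infty k_\sigma(\lambda)\,\lambda^{-\sigma}u(\lambda x)\,\frac{d\lambda}{\lambda}.
\]
Part (a) now follows from the second estimate in Lemma \ref{lemDil}.

For $k\in\mathcal{L}$ and $u\in\tH^s_p$, put
\[
K_ku(x):=\int_0^\infty k(\lambda)\,\lambda^{-\tau}u(\lambda x)\,\frac{d\lambda}\lambda ,
\]
so that $M_g=K_{k_\tau}$ and $K_kK_l=K_{k*l}$. By Lemma \ref{lemDil} and Minkowski's inequality,
\begin{equation}\label{Kbound}
\|\eta'K_ku\|_{s,p}\le C\|k\|_{\mathcal{L}}\,\|u\|_{s,p}.
\end{equation}
If $k\in C_0^\infty(\R_+)$, then $K_k$ has a smooth kernel on $\R_+^2$, supported where $y/x$ lies in a compact subset of $\R_+$. So, for $k,l\in C_0^\infty(\R_+)$, the operators
\[
(\eta'-\eta)K_k\qquad\text{and}\qquad \eta K_{k*l}-\eta K_k\,\eta K_l=\eta K_k(1-\eta)K_l
\]
have kernels in $C_0^\infty(\R_+^2)$, and are compact. By \eqref{Kbound} and density, they are compact for all $k,l\in\mathcal{L}$. This proves (b). It also shows that $k\mapsto\eta K_k$ is a continuous homomorphism from $\mathcal{L}$ into the algebra of bounded operators on $\tH^s_p$ modulo the compact ones. The element of $\mathcal{L}$ that corresponds to $e^g-1$ is $\sum_{n\ge1}k_\tau^{*n}/n!$, and (c) follows. \qed

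\subsection{Supporting lemmas}
\begin{lemma}\label{lemDil}
Let $\eta'$ be a cut-off and $0\le\sigma\le\tau$. For all $u\in\tH^s_p$ and $\lambda>0$,
\[
\|\eta'\,u(\lambda\,\cdot)\|_{s,p}\le C\lambda^\tau\|u\|_{s,p}\qquad\text{and}\qquad |u(\lambda)|\le C\lambda^\sigma\|u\|_{s,p}.
\]
\end{lemma}

\begin{proof}
Suppose $n\in\{0,3\}$ and $u\in\tH^n_p$. The function $v:=u(\lambda\,\cdot)$ vanishes on $\R_-$. On a fixed bounded interval, therefore, its lower derivatives are controlled in $L_p$ by $v^{(n)}$, and
\[
\|\eta'v\|_{n,p}\le C\|v^{(n)}\|_p\le C\lambda^{n-1/p}\|u\|_{n,p}.
\]
Since $0<s<3$, interpolation gives the first estimate. Taking $\eta'=\eta$ and evaluating at $1$, we obtain the second for $\sigma=\tau$ by (F3). It also holds for $\sigma=0$ by (F3), and hence for all $\sigma$ in between.
\end{proof}

\begin{lemma}\label{lemWiener}
If $f\in C^1(\R)$ and $|f(\xi)|+|\xi f'(\xi)|=O(|\xi|^{-\epsilon})$ at infinity, where $\epsilon>0$, then $f$ is the Fourier transform of an integrable function.
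\end{lemma}

\begin{proof}
This is the familiar Carlson-Beurling argument. Split $f=\sum_{j\ge0}f_j$ with a smooth dyadic partition of unity. By the Cauchy-Schwarz inequality, with weight $1+4^jx^2$, and Plancherel's theorem,
\[
\|\mathcal{F}^{-1}f_j\|_1\le C\big(2^{-j/2}\|f_j\|_2+2^{j/2}\|f_j'\|_2\big)\le C2^{-j\epsilon}.\qedhere
\]
\end{proof}

\section{Fredholm analysis}\label{secFred}
\subsection{Main result}
In this section and the next, $\tau\ne\tau_c$. The upper sign is to be taken if $\tau<\tau_c$, and the lower sign if $\tau>\tau_c$.

\begin{theorem}\label{thmFactor}
There is a bounded operator $T$ on $\tH^s_p$ such that $\A\simeq A_\pm\,e^{T}$, as operators from $\tH^s_p$ to $H^{s-2\alpha}_p$.
\end{theorem}

\subsection{Proof of main result}
We use the symbols $\phi_0$ and $\phi_\pm$ of Theorem \ref{thmTE} below. According to that theorem, $L_0$ and $L_\pm$ map $x^z$ to $\phi_0(z)x^{z-2\alpha}$ and $\phi_\pm(z)x^{z-2\alpha}$ respectively, and $\log(\phi_0/\phi_\pm)$ is admissible on the strip
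\[
\Sigma_+:=\{\gamma<\Re z<\tau_c\}\qquad\text{or}\qquad\Sigma_-:=\{\tau_c<\Re z<2\},
\]
which contains $\tau$. Moreover, $2\alpha<\tau_c<1+2\alpha$. Put
\[
g:=\phi_0/\phi_\pm-1\qquad\text{and}\qquad T:=T_{\log(\phi_0/\phi_\pm)}.
\]
By Theorem \ref{thmAlg}(c), $I+T_g\simeq e^T$. Hence it is enough to prove that
\begin{equation}\label{goal}
\A-A_\pm\simeq A_\pm T_g .
\end{equation}
Choose cut-offs $\eta_1$ and $\eta_2$ such that $\eta=1$ near $\operatorname{supp}\eta_1$, and $\eta_2=1$ near $\operatorname{supp}\eta$. By Theorem \ref{thmAlg}(b), we may replace $T_g$ in \eqref{goal} by either $\eta_1M_g$ or $\eta_2M_g$.

\subsubsection*{The homogeneous identity}
Fix $\sigma\le\tau$, with $\gamma<\sigma<2\alpha$ for the upper sign, and $\tau_c<\sigma<1+2\alpha$ for the lower sign. Then $\sigma\in\Sigma_\pm$. Let $u\in C_0^\infty(\R_+)$. We may apply the operators \eqref{defL} under the integral sign in \eqref{defM}. Indeed, once the principal value is written in terms of second differences, the integral for $x^z$ converges absolutely, with bound $C(1+|z|)^2$ for fixed $x$ and $\Re z$. Thus
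\[
L_\pm M_gu=\frac1{2\pi i}\int_{\Re z=\sigma}(\phi_0-\phi_\pm)(z)\,\widehat u(z)\,x^{z-2\alpha}\,dz ,
\]
while $(L_0-L_\pm)u$ is the same integral taken along any line with $0<\Re z<2\alpha$. For the upper sign, the two lines can be taken to coincide. For the lower sign, they are separated by just one pole of $\phi_0-\phi_-$, which is simple and lies at $z=2\alpha$. The contour can be shifted, because $\phi_0-\phi_-$ is bounded for large $|\Im z|$ in the strip. Therefore
\begin{equation}\label{identity}
(L_0-L_\pm)u=L_\pm M_gu+\ell(u),
\end{equation}
where $\ell=0$ for the upper sign, and $\ell(u)$ is a constant multiple of $\widehat u(2\alpha)=\int_0^\infty u(y)y^{-1-2\alpha}dy$ for the lower sign. In the latter case $\tau>2\alpha$, and so $\ell$ is a bounded functional on $\tH^s_p$ by Lemma \ref{lemDil}.

\subsubsection*{Near the boundary}
On $\operatorname{supp}\eta$ we have
\[
L_\pm(1-\eta_2)M_gu(x)=-\int_0^\infty\big(m_0(x-y)\pm m_0(x+y)\big)(1-\eta_2(y))\,M_gu(y)\,dy .
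\]
Here $x-y$ and $y$ stay away from zero. The first factor of the integrand, and each of its $x$-derivatives, is $O(y^{-1-2\alpha})$ for the upper sign and $O(y^{-2-2\alpha})$ for the lower sign. By Theorem \ref{thmAlg}(a) and the choice of $\sigma$, the $C^3$ norm of this function on $\operatorname{supp}\eta$ is at most $C\|u\|_{s,p}$. So $\eta L_\pm(1-\eta_2)M_g$ extends to a compact operator from $\tH^s_p$ to $H^{s-2\alpha}_p$.

By Lemma \ref{lemDiff} and \eqref{mult}, both $\A-L_0$ and $A_\pm-L_\pm$ are bounded from $\tH^s_p$ to $H^s_p$. After multiplication by $\eta$, they are compact into $H^{s-2\alpha}_p$. Combining these facts with \eqref{identity}, we obtain
\[
\eta(\A-A_\pm)\simeq\eta(L_0-L_\pm)\simeq\eta L_\pm\eta_2M_g\simeq\eta A_\pm\eta_2M_g\simeq\eta A_\pm T_g .
\]

\subsubsection*{Away from the boundary}
We have $\A-A_\pm=V\mp r_+AJ$. Now $(1-\eta)V$ is the restriction of a Schwartz function, and so is the kernel $-(1-\eta(x))m(x+y)$, $x,y\ge0$, of $(1-\eta)r_+AJ$. The operator $(1-\eta)A\eta_1$ also has a Schwartz kernel, namely $-(1-\eta(x))m(x-y)\eta_1(y)$. Since $\eta_1$ is even and $\eta_1M_g=\eta_1T_g$, it follows from (F3) that
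\[
(1-\eta)(\A-A_\pm)\simeq0\simeq(1-\eta)A_\pm\eta_1M_g\simeq(1-\eta)A_\pm T_g .
\]
Adding this to the corresponding relation near the boundary gives \eqref{goal}. \qed

\section{Index and invertibility}\label{secInd}
\subsection{Proof of Theorem \ref{thmMain}}
The claims about $\tau_c$ are contained in Theorem \ref{thmTE}, and boundedness in Theorem \ref{thmKer}. Let $E^t_+$ and $E^t_-$ be the subspaces of even and odd elements of $H^t_p(\R)$. Then $A_\pm$ is the composition
\[
\tH^s_p\xrightarrow{\ I\pm J\ }E^s_\pm\xrightarrow{\ A\ }E^{s-2\alpha}_\pm\xrightarrow{\ r_+\ }H^{s-2\alpha}_p ,
\]
in which the first map is injective and the second is an isomorphism.

Suppose $\tau<\tau_c$. For $U\in E^s_+$, the restriction of $U-U(0)\eta$ lies in $\tH^s_p$ by (F2); note that $U'(0)=0$ if $\tau>1$. So the range of $I+J$ is $\{U(0)=0\}$, of codimension one. Since $-1<\tau-2\alpha<1$, the last map is an isomorphism by Lemma \ref{lemRefl}. Hence $A_+$ is Fredholm of index $-1$.

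Suppose $\tau>\tau_c$, so that $1<\tau<2$. By (F2), the range of $I-J$ is $\{U\in E^s_-:U'(0)=0\}$, again of codimension one. Since $0<\tau-2\alpha<2$, Lemma \ref{lemRefl} shows that the last map is injective, with range of codimension one. Hence $A_-$ is Fredholm of index $-2$.

By Theorem \ref{thmFactor}, the restriction of $\A$ to $\tH^s_p$ is Fredholm, with the same index as $A_\pm$. In view of \eqref{split}, $\A:X^s\to H^{s-2\alpha}_p$ is Fredholm, of index $0$ if $\tau<\tau_c$ and of index $-1$ if $\tau>\tau_c$. Together with Theorem \ref{thmKer}, this proves the theorem whenever $\tau>2\alpha$, and in particular proves (b).

Finally, let $\tau\le2\alpha$. Choose $s'$ with $\max\{1,2\alpha\}<s'-1/p<\tau_c$. Then $X^{s'}\subset X^s$ and, by the case already proved, $\A X^{s'}=H^{s'-2\alpha}_p$, which is dense in $H^{s-2\alpha}_p$. A Fredholm operator of index $0$ with dense range is invertible. \qed

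\subsection{Supporting lemma}
\begin{lemma}\label{lemRefl}
If $-1<t-1/p<1$, then $r_+$ maps $E^t_+$ isomorphically onto $H^t_p$. If $0<t-1/p<2$, then $r_+$ maps $E^t_-$ isomorphically onto $\{f\in H^t_p:f(0)=0\}$.
\end{lemma}

\begin{proof}
An even or odd $U$ with $r_+U=0$ is supported at the origin. It then belongs to $\tH^{t'}_p$ for some $t'$ with $-1<t'-1/p<0$, and so vanishes by (F2). Also, an odd continuous function vanishes at the origin. It remains to show that the extensions $R_\pm:=(I\pm J)e_+$ are bounded on the stated spaces.

For $-1<t-1/p<0$, both $R_+$ and $R_-$ are bounded by (F2). We now use the fact that, for $t>0$, the norm $\|U\|_{t,p}$ is equivalent to $\|U\|_p+\|U'\|_{t-1,p}$. For smooth $f$ we have $(R_+f)'=R_-f'$. Hence $R_+$ is bounded for $0<t-1/p<1$, and then for $t=1/p$ by interpolation. For smooth $f$ with $f(0)=0$ we have $(R_-f)'=R_+f'$, and this gives the bound for $R_-$ when $0<t-1/p<2$.
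\end{proof}

\section{Transcendental equation}\label{secTE}
\subsection{Main result}
Let $G(z):=\Gamma(1+z)\Gamma(2\alpha-z)$, and define the meromorphic functions
\begin{equation}\label{defphi}
\begin{aligned}
\pi\phi_0(z)&:=G(z)\sin\pi(\alpha-z)-\Gamma(2\alpha)\sin\pi\alpha,\\
\pi\phi_\pm(z)&:=G(z)\big(\sin\pi(\alpha-z)\mp\sin\pi\alpha\big).
\end{aligned}
\end{equation}
Thus \eqref{TE} is the equation $\phi_0(z)=0$. The index $\theta$ will run over $0,+,-$, which we identify with $0,1,-1$.

\begin{theorem}\label{thmTE}
\leavevmode
\begin{itemize}
\item[(a)] $L_\theta x^z=\phi_\theta(z)x^{z-2\alpha}$ for $0<\Re z<2\alpha$. If $\theta=-1$, this holds for $0<\Re z<1+2\alpha$.
\item[(b)] The function $\phi_0$ has exactly one zero $\tau_c$ in $(\gamma,2)$, and $\max\{1,2\alpha\}<\tau_c<1+\alpha$.
\item[(c)] On $\Sigma_+=\{\gamma<\Re z<\tau_c\}$ and $\Sigma_-=\{\tau_c<\Re z<2\}$ respectively, the quotient $\phi_0/\phi_\pm$ is holomorphic and omits $(-\infty,0]$, and its principal logarithm is admissible.
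\end{itemize}
\end{theorem}

\subsection{Proof of main result}
\subsubsection*{Part (a)}
Let $w_\theta(y):=|1-y|^{-1-2\alpha}+\theta(1+y)^{-1-2\alpha}$, and put $d_0=d_+=0$, $d_-=c/\alpha$. By homogeneity, it suffices to evaluate $L_\theta x^z$ at $x=1$. By \eqref{defL}, this value is
\begin{equation}\label{fold}
d_\theta+c\,\pv\int_0^\infty(1-y^z)\,w_\theta(y)\,dy=d_\theta+c\int_0^1(1-y^z)(1-y^{2\alpha-1-z})\,w_\theta(y)\,dy .
\end{equation}
Here we have substituted $y\mapsto1/y$ on $(1,\infty)$. This changes the excluded $\epsilon$-interval by a length $O(\epsilon^2)$, on which the integrand is $O(\epsilon^{-2\alpha})$, and so does not affect the principal value.

Let $0<\Re z<2\alpha$. For $\Re b>0$, in terms of the beta function,
\[
\int_0^1(1-y^z)(1-y^{2\alpha-1-z})(1-y)^{b-1}dy=B(1,b)+B(2\alpha,b)-B(1+z,b)-B(2\alpha-z,b).
\]
The left-hand side is holomorphic for $\Re b>-2$. If $\alpha\ne\frac12$, we may set $b=-2\alpha$. The second term on the right then vanishes and, by the reflection formula, the right-hand side becomes
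\[
-\frac1{2\alpha}-\frac{\Gamma(-2\alpha)G(z)}{\pi}\big(\sin\pi(2\alpha-z)-\sin\pi z\big).
\]
The last bracket equals $2\cos\pi\alpha\,\sin\pi(\alpha-z)$, and $2c\,\Gamma(-2\alpha)\cos\pi\alpha=-1$. So \eqref{fold} equals $\phi_0(z)$ when $\theta=0$. The case $\alpha=\frac12$ follows by continuity.

For $\theta=\pm1$, the second line of \eqref{defL} adds the term
\[
c\int_0^\infty(1\mp y^z)(1+y)^{-1-2\alpha}dy=\frac{\sin\pi\alpha}\pi\big(\Gamma(2\alpha)\mp G(z)\big)=\phi_\pm(z)-\phi_0(z).
\]
Finally, $w_-(y)=O(y)$ as $y\to0$, and so for $\theta=-1$ the identity continues analytically to $\Re z<1+2\alpha$.

\subsubsection*{Partial fractions}
On $(0,1)$ we have $w_\theta(y)=\sum_{n\ge0}b_n(1+(-1)^n\theta)y^n$, where $b_n>0$ and $b_n=O(n^{2\alpha})$. All the coefficients are non-negative, and so \eqref{fold} can be integrated term by term. Set
\[
\zeta:=z(z+1-2\alpha),\qquad \kappa_n:=(n+1)(n+2\alpha),\qquad \beta_n:=c\,b_n(2n+1+2\alpha)>0 .
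\]
Since $(n+1+z)(n+2\alpha-z)=\kappa_n-\zeta$, the result is
\begin{equation}\label{pf}
\phi_\theta(z)=d_\theta+\sum_{n=0}^\infty\beta_n\big(1+(-1)^n\theta\big)\Big(\frac1{\kappa_n}-\frac1{\kappa_n-\zeta}\Big).
\end{equation}
The terms are $O(n^{2\alpha-3})$, locally uniformly in $z$, and so \eqref{pf} holds throughout the complex plane. Now $\Im\zeta=(2\Re z+1-2\alpha)\Im z$, and the first factor is positive for $\Re z>\gamma$. Hence, for each of the three values of $\theta$,
\begin{equation}\label{pick}
\Im z\cdot\Im\phi_\theta(z)<0\qquad\text{if }\Re z>\gamma\text{ and }\Im z\ne0 .
\end{equation}

\subsubsection*{Part (b)}
For real $z\ge\gamma$, the variable $\zeta$ increases from $0$. By \eqref{pf}, $\phi_0$ decreases strictly from $0$ to $-\infty$ on $[\gamma,2\alpha)$, and from $+\infty$ to $-\infty$ between consecutive poles $2\alpha+n$ and $2\alpha+n+1$. Let $\tau_c$ be its zero in $(2\alpha,2\alpha+1)$. As $\phi_0(1+\alpha)<0$, we have $\tau_c<1+\alpha$. This completes the proof if $\alpha\ge\frac12$. If $\alpha<\frac12$, then
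\[
\frac{\pi\phi_0(1)}{\Gamma(2\alpha)\sin\pi\alpha}=\frac1{1-2\alpha}-1>0,\qquad
\frac{\pi\phi_0(2)}{\Gamma(2\alpha)\sin\pi\alpha}=\frac1{(1-2\alpha)(1-\alpha)}-1>0 .
\]
Therefore $\tau_c>1$, and $\phi_0>0$ on $(2\alpha+1,2)$.

\subsubsection*{Part (c)}
The three functions $\phi_\theta/G$ are entire. On $(\gamma,2)$, the function $G$ is negative between its poles $2\alpha$ and $2\alpha+1$, and positive elsewhere. At these two points, $\pi\phi_0/G$ equals $-\sin\pi\alpha$ and $\sin\pi\alpha$ respectively. Combining this with the signs of $\phi_0$ just found, we see that $\phi_0/G$ is negative on $(\gamma,\tau_c)$ and positive on $(\tau_c,2)$. On the other hand, by \eqref{defphi} and (b),
\begin{align*}
\pi\phi_+/G&=-2\sin\tfrac{\pi z}2\,\cos\pi\big(\alpha-\tfrac z2\big)<0\quad\text{on }(\gamma,\tau_c),\\
\pi\phi_-/G&=2\cos\tfrac{\pi z}2\,\sin\pi\big(\alpha-\tfrac z2\big)>0\quad\text{on }(\tau_c,2).
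\end{align*}
So $\phi_0/\phi_\pm$ is finite and positive at the real points of $\Sigma_\pm$. At all other points, by \eqref{pick}, it is the quotient of two numbers lying on the same side of the real axis. Hence it is holomorphic on $\Sigma_\pm$ and omits $(-\infty,0]$.

Lastly, let $z\to\infty$ in the sectors $|\Im z|\ge|\Re z|$. By the reflection formula and Stirling's formula, $|G(z)|$ is comparable to $|z|^{2\alpha}e^{-\pi|\Im z|}$. Thus $\phi_0-\phi_\pm$ is bounded there, while $|\phi_\pm|$ is comparable to $|z|^{2\alpha}$. It follows that $\log(\phi_0/\phi_\pm)=O(|z|^{-2\alpha})$ in these sectors. Cauchy's estimate, on discs of radius $|z|/4$, shows that its derivative is $O(|z|^{-1-2\alpha})$ in $\Sigma_\pm$. \qed

\end{document}
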